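\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\id}{\operatorname{id}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lk}{\operatorname{lk}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Wild involutions of finite energy]{Bing meets Dirichlet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of wild involutions $\bS^3\to\bS^3$ in the Sobolev class $W^{1,2}(\bS^3,\bS^3)$. This reproves the theorem of Onninen and Pankka for $1\le p<2$ and adds the endpoint $p=2$.
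\end{abstract}

\maketitle

\section{Introduction}

Let $f\ne\id$ be an \emph{involution} of $\bS^3$, that is, a homeomorphism with $f\circ f=\id$, and suppose that $f$ has more than two fixed points. By a theorem of Smith \cite{Smith}, the fixed point set is a topological circle if $f$ preserves orientation, and a topological $2$-sphere if $f$ reverses it. The involution is \emph{tame} if some homeomorphism of $\bS^3$ carries this set onto a standard sphere $\bS^1\subset\bS^3$ or $\bS^2\subset\bS^3$, and \emph{wild} otherwise. The first wild involution, which reverses orientation, is due to Bing \cite{Bing}. An orientation-preserving variant was given by Montgomery and Zippin \cite{MZ}.

Smooth involutions are tame, and it is natural to ask how regular a wild one can be. Heinonen and Semmes \cite[Question 26]{HS} raised this question for quasiconformal reflections; see \cite{DPT} for a recent survey. Freedman and Starbird \cite{FS1} showed that no conjugate of Bing's involution is H\"older continuous. In the positive direction, Onninen and Pankka \cite{OP} constructed, for each $p\in[1,2)$, wild involutions of both orientation types in $W^{1,p}(\bS^3,\bS^3)$, and asked about $p\ge2$. In this article we give a short proof of their theorem, in the following stronger form.

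\begin{theorem}\label{thm:main}
The sphere $\bS^3$ has wild involutions, one preserving and one reversing orientation, which belong to $W^{1,2}(\bS^3,\bS^3)$, and hence to $W^{1,p}(\bS^3,\bS^3)$ for every $p\in[1,2]$.
\end{theorem}

Here $W^{1,p}(\bS^3,\bS^3)$ consists of the maps in $W^{1,p}(\bS^3,\R^4)$ with values in $\bS^3$. To our knowledge the case $p=2$ is new. We do not address $p>2$.

The proof rests on one observation, Lemma \ref{lemma:twist}. Suppose that a smooth involution reflects the core of an invariant solid torus. If we conjugate it by a diffeomorphism sliding the core along itself, we can make the resulting change arbitrarily small in $W^{1,2}$, because a point has zero capacity in the planar cross-section. Such slides are all that Bing's construction needs. We perform them one after another, each at a cost prescribed in advance, and obtain a Cauchy sequence of smooth involutions. Its limit is wild.

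\subsection{Connection to earlier constructions}

The doubling of solid tori and the counting argument that makes them small are Bing's \cite{Bing}; see \cite{FS2} for an account in terms of folded curves. The ideas of twisting in very thin tori, and of estimating the conjugated involution instead of the twist, come from \cite{OP}. The capacity cut-off is classical, and our verification of wildness is a standard incompressibility argument.

The simplification comes from the order of the choices. In \cite{OP} the involution is the quotient of a linear one by a monotone map, and the distortion accumulated over all generations is controlled by cubical models, uniform bilipschitz straightening, and a count of corners. Here each twist is chosen after the previous involution and its tori have been fixed, so their distortion is just a constant. No uniform estimates, monotone map or decomposition space are needed.

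We prove the shrinking and the wildness as well, and use no result of \cite{Bing,MZ,OP}. Apart from Smith's theorem, we cite only three textbook facts, stated in Section \ref{sec:prelim}.

\section{Topological preliminaries}\label{sec:prelim}

Let $\T=\R/2\pi\Z$, let $\D\subset\C$ be the closed unit disk, and let $V=\T\times\D$. Embeddings and solid tori are smooth throughout. We fix $\sigma\colon\C\to\C$ to be either the identity or complex conjugation, and define
\[
\rho\colon V\to V,\qquad \rho(t,z)=(-t,\sigma z).
\]
The first choice leads to the orientation-reversing involution and the second to the orientation-preserving one.

We use the following classical facts.
\begin{enumerate}
\item[(A)] \emph{Alexander's theorem} \cite[Section 1.1]{Hatcher}. A smooth $2$-sphere in the interior of a solid torus bounds a ball in it.
\item[(B)] \emph{The loop theorem} \cite[Chapter 4]{Hempel}. If a boundary component $F$ of a compact $3$-manifold $W$ is not $\pi_1$-injective in $W$, then some essential simple closed curve in $F$ bounds a properly embedded disk in $W$.
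\item[(C)] \emph{Planar Cantor sets are tame} \cite[Section 13]{Moise}. Every Cantor set in $\R^2$ is carried into a line by a homeomorphism of $\R^2$.
\end{enumerate}

\subsection{Chained pairs}

\begin{definition}
Two disjoint solid tori in the interior of a solid torus $T$ form a \emph{chained pair in $T$} if the preimage of their cores in the universal cover $\R\times\D\subset\R^3$ of $T$ consists of circles $L_m$, $m\in\Z$, with linking numbers $\lk(L_m,L_{m+1})\neq0$.
\end{definition}

This notion is invariant under diffeomorphisms. We first write down a symmetric example. For $\sigma=\id$ it is Bing's double; in the other case one of the two clasps is reversed.

\begin{lemma}\label{lemma:model}
For all small $r>0$ there are embeddings $e_0^r,e_1^r\colon V\to V$ which commute with $\rho$, whose images form a chained pair in $V$, and for which
\[
e_j^r(t,z)\to(j\pi+2\sin t,\,0)\quad\text{uniformly on $V$ as } r\to0 .
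\]
\end{lemma}

\begin{proof}
Let $\omega(t)=i$ if $\sigma=\id$, and $\omega(t)=e^{it}$ otherwise. The maps
\begin{gather*}
e_0(t,x+iy)=\Bigl((2+x)\sin t,\ \tfrac14\bigl((2+x)\cos t+iy\bigr)\Bigr),\\
J(t,z)=(t+\pi,\omega(t)z),\qquad s_r(t,z)=(t,rz)\quad(0<r<1)
\end{gather*}
are embeddings $V\to V$ commuting with $\rho$. Let $e_1=J\circ e_0$ and $K_j=e_j(\T\times\{0\})$.

The circle $K_0$ bounds the flat ellipse $\Delta=\{(t,x)\colon x\in\R,\ t^2+16x^2\le4\}$, and $K_1$ consists of the points $(\pi+t,\omega(t)x)$ with $x\in\R$ and $t^2+16x^2=4$. If such a point lies in $\Delta$, then $\pi-2\le|t|\le2$. Hence $\omega(t)$ is not real, which forces $x=0$ and $t=\pm2$. Thus $K_1$ meets $\Delta$ exactly in its two tips $(\pi\pm2,0)$. These are interior points of $\Delta$, and the intersections are transversal, since $K_1$ has the direction $(0,\omega(\pm2))$ there. In particular $K_0\cap K_1=\emptyset$.

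Let $L_m\subset\R\times\D$ be the lift centered at $(m\pi,0)$ of $K_0$ for even $m$, and of $K_1$ for odd $m$. For even $m$, each of $L_{m-1}$ and $L_{m+1}$ crosses the lift of $\Delta$ bounded by $L_m$ exactly once. So consecutive circles have linking number $\pm1$.

Now set $e_j^r=s_r\circ e_j\circ s_r$. For small $r$ the two images are disjoint. Their cores are $s_r(K_0)$ and $s_r(K_1)$, and $s_r$ lifts to a linear automorphism of $\R^3$, so they form a chained pair. The convergence is clear from the formulas.
\end{proof}

\subsection{Two criteria for wildness}

\begin{lemma}\label{lemma:injective}
If $T_0,T_1$ is a chained pair in $T$, then all three boundary tori of $W=T\setminus\interior(T_0\cup T_1)$ are $\pi_1$-injective in $W$.
\end{lemma}

\begin{proof}
Suppose that a boundary torus $F$ is not. Compressing $F$ along the disk given by (B), we obtain a sphere $\Sigma\subset\interior W$ which separates $F$ from the other two boundary tori in $W$. By (A), $\Sigma$ bounds a ball $B\subset T$. Both sides of $\Sigma$ in $W$ contain a boundary torus, so $B\not\subset W$. Hence $B$ contains $T_0$ or $T_1$.

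A lift $\tilde B$ of $B$ to the universal cover of $T$ then contains some $L_m$, and $\partial\tilde B$ misses all of these circles. A circle outside a ball has linking number zero with any circle inside it. Thus $\tilde B$ contains $L_{m\pm1}$ and, by induction, the whole chain. This is impossible, since $\tilde B$ is compact and the chain is unbounded.
\end{proof}

\begin{lemma}\label{lemma:planar}
Let $C$ be a Cantor set contained in a plane in $\R^3$, and let $U\subset\R^3$ be open. A loop in $U\setminus C$ which is contractible in $U$ is contractible in $U\setminus C$.
\end{lemma}

\begin{proof}
By (C) we may assume that $C$ lies in a line $\ell$. Approximate a singular disk in $U$ bounded by the loop by a piecewise linear one in general position. The new disk meets $\ell$ in a finite set. Since $C$ is closed and nowhere dense in $\ell$, an arbitrarily small translation along $\ell$ moves this finite set, and hence the disk, off $C$. If both perturbations are small, the disk stays in $U$ and its boundary keeps its homotopy class in $U\setminus C$.
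\end{proof}

\section{Tubes and twist maps}

In this section $f$ is a smooth involution of $\bS^3$. We regard maps into $\bS^3$ as $\R^4$-valued, and $\|\cdot\|$ is the $L^2$-norm on $\bS^3$.

\begin{definition}
A \emph{tube for $f$} is an embedding $\tau\colon V\to\bS^3$ satisfying $f\circ\tau=\tau\circ\rho$. Its \emph{core} is the loop $\gamma(t)=\tau(t,0)$.
\end{definition}

\subsection{Twist maps}

The next lemma contains all the analysis in the proof.

\begin{lemma}\label{lemma:twist}
Let $\tau$ be a tube for $f$ with core $\gamma$, let $\varphi$ be an orientation-preserving diffeomorphism of $\T$, and let $\eta>0$. Then there is a diffeomorphism $h$ of $\bS^3$, supported in $\interior\tau(V)$, for which $h\circ\gamma=\gamma\circ\varphi$ and
\begin{equation}\label{eq:small}
\|D(h\circ f\circ h^{-1})-Df\|<\eta .
\end{equation}
\end{lemma}

\begin{proof}
Interpolating linearly between the identity of $\R$ and a lift of $\varphi$, we obtain a smooth isotopy $(\varphi_s)_{s\in[0,1]}$ of $\T$ from $\id$ to $\varphi$. Fix a smooth function $\chi\colon[0,1]\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac12,1]$. For $\delta>0$ let $u(z)=\chi(|z|^\delta)$. This function is smooth on $\D$, equals $1$ near the origin, and vanishes outside the disk $B_\delta=\{|z|\le2^{-1/\delta}\}$. The substitution $s=|z|^\delta$ gives
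\begin{equation}\label{eq:capacity}
\int_\D|\nabla u|^2=2\pi\delta\int_0^1\chi'(s)^2\,s\,\mathrm{d}s .
\end{equation}

Define $h(\tau(t,z))=\tau(\varphi_{u(z)}(t),z)$, and $h=\id$ outside $\tau(V)$. Then $h\circ\gamma=\gamma\circ\varphi$. The involution $g=h\circ f\circ h^{-1}$ agrees with $f$ outside $\tau(\T\times B_\delta)$. Since $u(\sigma z)=u(z)$, we have
\[
g(\tau(t,z))=\tau\bigl(G(u(z),t),\sigma z\bigr),\qquad\text{where }G(s,t)=\varphi_s\bigl(-\varphi_s^{-1}(t)\bigr).
\]
The map $G$ is smooth on the compact set $[0,1]\times\T$ and does not depend on $\delta$. By the chain rule, $|Dg-Df|\le c(1+|\nabla u(z)|)$ at $\tau(t,z)$, and therefore
\[
\|Dg-Df\|^2\le c'\int_{B_\delta}\bigl(1+|\nabla u|^2\bigr),
\]
where $c$ and $c'$ are independent of $\delta$. By \eqref{eq:capacity}, the right-hand side tends to zero as $\delta\to0$.
\end{proof}

\subsection{Doubling a tube}

We keep track of the size of a tube by counting arcs.

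\begin{definition}
Let $\varepsilon>0$. For $n\ge1$, a tube $\tau$ with core $\gamma$ is \emph{$(n,\varepsilon)$-fine} if $\T$ can be divided into $2n$ consecutive arcs $I$ with $\diam\gamma(I)<\varepsilon$. It is \emph{$(0,\varepsilon)$-fine} if $\diam\tau(V)<\varepsilon$.
\end{definition}

\begin{lemma}\label{lemma:double}
Let $\tau$ be an $(n,\varepsilon)$-fine tube for $f$, where $n\ge1$, and let $\eta>0$. Then there are a diffeomorphism $h$, supported in $\interior\tau(V)$ and satisfying \eqref{eq:small}, and two $(n-1,\varepsilon)$-fine tubes $\tau_0,\tau_1$ for $h\circ f\circ h^{-1}$ whose images form a chained pair in $\tau(V)$.
\end{lemma}

\begin{proof}
Let $[a,b]$ be the union of $n$ consecutive arcs of the division, so that $[b,a+2\pi]$ is the union of the other $n$. For small $\kappa>0$, each of the slightly longer arcs
\[
A_0=[a-\kappa,b+\kappa]\quad\text{and}\quad A_1=[b-\kappa,a+2\pi+\kappa]
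\]
is still divided into $n$ arcs $I$ with $\diam\gamma(I)<\varepsilon$. Choose an orientation-preserving diffeomorphism $\varphi$ of $\T$ taking the four points $-2$, $2-\pi$, $\pi-2$, $2$ to $a-\kappa$, $a+\kappa$, $b-\kappa$, $b+\kappa$, respectively. Then $\varphi([j\pi-2,j\pi+2])=A_j$ for $j=0,1$.

Let $h$ be given by Lemma \ref{lemma:twist}, and set $\tau_j=h\circ\tau\circ e_j^r$. By Lemma \ref{lemma:model}, these are tubes for $h\circ f\circ h^{-1}$, their images form a chained pair in $h(\tau(V))=\tau(V)$, and
\[
\tau_j(t,z)\to\gamma(\alpha_j(t))\quad\text{uniformly as }r\to0,\qquad\text{where }\alpha_j(t)=\varphi(j\pi+2\sin t).
\]

The loop $\alpha_j$ runs once back and forth along $A_j$. If $n=1$, the image of $\gamma\circ\alpha_j$ has diameter less than $\varepsilon$. If $n\ge2$, each of the $n-2$ middle arcs of $A_j$ has two arcs as its preimage under $\alpha_j$, while each of the two end arcs has only one. This divides $\T$ into $2n-2$ arcs whose images under $\gamma\circ\alpha_j$ have diameter less than $\varepsilon$. The inequalities are strict, so in both cases $\tau_j$ is $(n-1,\varepsilon)$-fine for small $r$.
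\end{proof}

\section{The approximating involutions}

\subsection{The set-up}

We regard $\bS^3$ as the unit sphere of $\C^2$ and start from
\[
f_0(\zeta,z)=(\bar\zeta,\sigma z),\qquad \tau_\emptyset(t,z)=\frac{(e^{it},z)}{\sqrt{1+|z|^2}} .
\]
The linear involution $f_0$ reverses orientation if $\sigma=\id$ and preserves it otherwise, and $\tau_\emptyset$ is a tube for $f_0$.

\subsection{The defining sequence}

Suppose that we have a smooth involution $f_k$ and tubes $\tau_w$ for $f_k$, indexed by the words $w\in\{0,1\}^k$, with pairwise disjoint images $T_w$. Let $X_k$ be the union of these solid tori. We apply Lemma \ref{lemma:double} to each $\tau_w$ with $\eta=4^{-k}$. This gives tubes $\tau_{w0},\tau_{w1}$ and a diffeomorphism supported in $\interior T_w$. Let $h_k$ be the composition of these $2^k$ diffeomorphisms, and set
\[
f_{k+1}=h_k\circ f_k\circ h_k^{-1}.
\]
The tori $T_w$ are disjoint and $f_k$-invariant, so the modifications do not interact. Hence all the new tubes are tubes for $f_{k+1}$, and
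\begin{equation}\label{eq:cauchy}
\|Df_{k+1}-Df_k\|\le2^k4^{-k}=2^{-k}.
\end{equation}

It remains to specify $n$ and $\varepsilon$ in Lemma \ref{lemma:double}. We group the steps into rounds $m=1,2,\ldots$. At the start of round $m$, uniform continuity of the cores gives an $n\ge1$ for which all the current tubes are $(n,1/m)$-fine. The round consists of $n$ steps, in which we use the lemma with $\varepsilon=1/m$ and with $n,n-1,\ldots,1$ in turn. At its end, all the current tori have diameter less than $1/m$. Since the tori are nested,
\begin{equation}\label{eq:shrink}
d_k=\max_{|w|=k}\diam T_w\to0\quad\text{as }k\to\infty .
\end{equation}
In particular, $C=\bigcap_kX_k$ is a Cantor set.

\section{Proof of Theorem \ref{thm:main}}

We first pass to the limit. For $l\ge k$, the diffeomorphism $h_l$ is the identity outside $X_k$ and preserves each $T_w$ with $|w|=k$. Hence $f_l=f_k$ outside $X_k$ and $f_l(T_w)=T_w$, so that $|f_l-f_k|\le d_k$ everywhere. By \eqref{eq:shrink}, the sequence $(f_k)$ converges uniformly to a continuous map $f\colon\bS^3\to\bS^3$, and $f\circ f=\id$. By \eqref{eq:cauchy}, it is also a Cauchy sequence in $W^{1,2}(\bS^3,\R^4)$. Thus $f\in W^{1,2}(\bS^3,\bS^3)$.

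Since $f=f_0$ outside $T_\emptyset$, the involution $f$ has the same orientation type as $f_0$. Since $f(T_w)\subset T_w$ for all $w$, it fixes every point of $C$. By Smith's theorem, its fixed point set is therefore a $2$-sphere if $\sigma=\id$ and a circle otherwise.

We now show that $f$ is wild. Let $Y_k=T_\emptyset\setminus\interior X_k$ for $k\ge1$. We claim that all boundary tori of $Y_k$ are $\pi_1$-injective in $Y_k$. For $k=1$ this is Lemma \ref{lemma:injective}. The manifold $Y_{k+1}$ is obtained from $Y_k$ by attaching the pieces $T_w\setminus\interior(T_{w0}\cup T_{w1})$, $|w|=k$, one at a time along $\partial T_w$. By induction and Lemma \ref{lemma:injective}, the torus $\partial T_w$ is $\pi_1$-injective on both sides. By van Kampen's theorem, each attachment thus produces an amalgamated free product, into which both factors inject. The claim follows.

Consequently, a meridian of $\partial T_\emptyset$ is not contractible in any $Y_k$. Every compact subset of $T_\emptyset\setminus C$ lies in some $Y_k$, so the meridian is not contractible in $T_\emptyset\setminus C$. Pushing it slightly into $U=\interior T_\emptyset$, we obtain a loop in $U\setminus C$ which is contractible in $U$ but not in $U\setminus C$.

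Suppose that $f$ were tame. Then some homeomorphism of $\bS^3$ would carry its fixed point set into the standard $\bS^2$. The point $q=(0,1)$ is fixed by $f$ and lies outside $T_\emptyset$. Projecting stereographically from the image of $q$, we would get a homeomorphism $\bS^3\setminus\{q\}\to\R^3$ carrying $C$ into a plane. In view of the loop just found, this contradicts Lemma \ref{lemma:planar}. Hence $f$ is wild, and the two choices of $\sigma$ give the two involutions of the theorem. \qed

\end{document}
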